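\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Quasi-isometric triangulations by coning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Georgakopoulos \& Vigolo that a complete Riemannian surface with a uniform net is quasi-isometric to the simplicial $1$-skeleton of one of its triangulations. We group the triangles of an arbitrary fine triangulation into polygons of bounded diameter, and replace each polygon by a cone. The argument also applies to length metrics, and in every dimension. We further recover the version in which the vertex set is a prescribed net.
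\end{abstract}

\maketitle

\section{Introduction}

Every surface can be triangulated, and in the presence of a metric one can subdivide until all triangles are small. Counting edges in such a triangulation may say little about distances, since a short curve can cross any number of triangles. Georgakopoulos \& Vigolo \cite[Theorem~A]{GV} proved that a complete Riemannian surface with a uniform net does have a triangulation in which counting edges recovers the large-scale geometry. The purpose of this paper is to give a simple proof of their theorem, in the following more general form (see Section~\ref{sec:prelim} for the terminology).

\begin{alphthm}\label{thm:A}
Let $\Sigma$ be a connected surface, possibly with boundary, with a complete length metric. If $\Sigma$ has a uniform net, then it has a simplicial triangulation $G$ such that the inclusion of the simplicial $1$-skeleton $G^{(1)}\hookrightarrow\Sigma$ is a quasi-isometry.
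\end{alphthm}

The hypothesis cannot be dropped, by an example of Davies \cite{DavSur}.

The proof in \cite{GV} first constructs a triangulation that is quasi-isometric to $\Sigma$ when its edges are given their Riemannian lengths. To this end one draws a graph representing all short homotopy classes, bounds the diameter of its faces, proves that they are discs, and cuts them into triangles by an extremal argument on families of almost geodesic arcs. Such triangulations are also provided by the work of Ntalampekos \& Romney \cite{NR}, which starts from a decomposition into convex triangles. The triangulation is then contracted onto the net and its degenerate faces are repaired. Davies \cite{DavStr} uses the same intermediate result to prove the analogous theorem for Riemannian surfaces of bounded genus.

Our proof needs no such intermediate result. We take \emph{any} triangulation with small triangles, and partition its dual graph into trees that have bounded diameter in $\Sigma$, with at most one tree for each point of the net. The triangles of a tree form a polygon, whatever the topology of $\Sigma$ nearby. We replace this polygon by the cone over its boundary, so that it can be crossed in two steps. Since a short curve meets boundedly many polygons, the result is quasi-isometric to $\Sigma$. The whole proof consists of Lemma~\ref{lem:QI} and Section~\ref{sec:main}.

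\medskip

Georgakopoulos \& Vigolo also show, strengthening results of Maillot \cite{Maillot}, that the vertex set can be prescribed if degenerate triangles are allowed. We give a short proof of this refinement too. It is not needed for Theorem~\ref{thm:A}.

\begin{alphthm}\label{thm:B}
Every net $X$ with at least three points in a complete Riemannian surface $\Sigma$ without boundary is the vertex set of a $3$-gonal decomposition $G$ with edges of bounded length. If $X$ is uniform, then $G^{(1)}\hookrightarrow\Sigma$ is a quasi-isometry.
\end{alphthm}

The precise statement, which allows boundary and corners, is Theorem~\ref{thm:net}.

\subsection{Generalising the setup}
The proof in \cite{GV} perturbs curves with little change in length, which is not possible in general length surfaces \cite[Remark~2.9]{GV}. It also assumes that the intrinsic and extrinsic metrics of $\partial\Sigma$ are locally comparable. Theorem~\ref{thm:A} is free of both restrictions. Its constants depend only on the parameters of the net, so it applies uniformly to families of compact surfaces. The dimension plays no role either, which gives the simplicial part of \cite[Question~5.4]{GV}:

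\begin{alphcor}\label{cor:C}
The conclusion of Theorem~\ref{thm:A} holds for every complete connected Riemannian manifold of dimension at least two that has a uniform net.
\end{alphcor}

Under bounds on curvature and injectivity radius, Bowditch \cite{Bow} obtains triangulations that are even bi-Lipschitz.

\subsection{Origin of the ingredients}
Glueing triangles along a dual tree to form a polygon is the first step in the classical classification of surfaces. Colouring a net, so as to carry out a construction in boundedly many rounds, is a standard device in bounded geometry. The count in Lemma~\ref{lem:QI} is of a familiar kind; compare \cite{Kanai} and the end of the proof of \cite[Theorem~4.1]{GV}. In Section~\ref{sec:net}, the plan of joining nearby net points, contracting a shortest-path forest and deleting small faces is that of \cite{GV}. The simplification there is Lemma~\ref{lem:paths}, which takes the place of \cite[Section~3]{GV}. No result of \cite{GV} is used in our proofs.

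\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $(\Sigma,d)$ is a connected surface, possibly with boundary, with a complete length metric inducing its topology. We write $B(p;R)$ for the \emph{closed} ball. By the Hopf--Rinow theorem for length spaces \cite[Section~2.5]{BBI}, balls are compact and any two points are joined by a geodesic. In particular, balls are connected.

\subsection{Quasi-isometries and nets}
A subset of a metric space is \emph{$\theta$-dense} if every point is within distance $\theta$ of a point of the subset. A map $f$ between metric spaces is a \emph{quasi-isometry} if, for some $M\geq1$ and $A\geq0$, its image is $A$-dense and
\[
M^{-1}d(p,q)-A\leq d(f(p),f(q))\leq M d(p,q)+A\qquad\text{for all }p,q.
\]
A \emph{net} is a subset that is $\theta$-dense for some $\theta>0$ and whose pairwise distances are bounded away from zero. We call a subset $Y\subset\Sigma$, net or not, \emph{uniform} if
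\[
n_Y(R):=\sup_{p\in\Sigma}|Y\cap B(p;R)|<\infty\qquad\text{for every }R.
\]

\subsection{Graphs and triangulations}
Graphs may have loops and parallel edges. A \emph{cell decomposition} of $\Sigma$ is an embedded graph $G\supseteq\partial\Sigma$ such that bounded sets meet finitely many vertices and edges, and each \emph{face} (component of $\Sigma\smallsetminus G$) is the interior of a disc attached to $G$ along a closed walk. The steps of this walk are the \emph{sides} of the face. As in \cite{GV}, we call $G$ a \emph{$3$-gonal decomposition} if all faces have three sides, and a \emph{triangulation} if moreover each face has three distinct vertices. A triangulation is \emph{simplicial} if its cells form a simplicial complex. The barycentric subdivision of a triangulation is always simplicial.

We write $G^{(1)}$ for the graph $G$ with the path metric $d_G$ in which all edges have length one.

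Our starting point is the following pair of classical facts; see \cite[Chapter~I, \S8]{AS} and \cite[Theorem~16.4]{MunAT} respectively.

\begin{fact}\label{fact}
\textup{(i)} (Rad\'o) The surface $\Sigma$ has a simplicial triangulation.

\textup{(ii)} Given an open cover of a simplicial complex, there is a linear subdivision in which each closed simplex lies in a member of the cover.
\end{fact}

\subsection{Recognising quasi-isometric decompositions}

\begin{lem}\label{lem:QI}
Let $G$ be a cell decomposition of $\Sigma$ whose faces have diameter at most $D$. Suppose that every vertex is within $k$ edges of a uniform set $Y\subseteq V(G)$. Then $G^{(1)}\hookrightarrow\Sigma$ is a quasi-isometry, with constants depending only on $D$, $k$ and $n_Y$.
\end{lem}

\begin{proof}
Edges have diameter at most $D$ in $\Sigma$, and $V(G)$ is $D$-dense. Thus $d\leq D\,d_G$ on $V(G)$, and it suffices to bound $d_G$ from above on $V(G)$.

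Let $u,v$ be vertices with $d(u,v)\leq2D+1$, and consider the finitely many closed faces meeting a $u$--$v$ geodesic. Closed faces that intersect share a vertex, so their boundaries contain a $u$--$v$ path of $G$. This path lies in $B(u;3D+1)$. Replace each of its vertices by a point of $Y$ at most $k$ edges away. We obtain a sequence in $Y\cap B(u;(k+3)D+1)$ whose consecutive terms are at $d_G$-distance at most $2k+1$. After cutting out the stretches between repeated terms, at most $m:=n_Y((k+3)D+1)$ terms remain. Hence
\[
d_G(u,v)\leq 2k+(2k+1)(m-1)\leq(2k+1)m.
\]
For arbitrary vertices $u\neq v$, divide a $u$--$v$ geodesic into $\lceil d(u,v)\rceil$ pieces of length at most one, and pick a vertex within distance $D$ of each division point. This gives $d_G(u,v)\leq(2k+1)m\,(d(u,v)+1)$.
\end{proof}

\section{Simplicial triangulations}\label{sec:main}

In this section we prove Theorem~\ref{thm:A}. Let $X$ be a $\theta$-dense uniform net. By Fact~\ref{fact} we can fix a simplicial triangulation $K$ of $\Sigma$ whose (closed) triangles have diameter at most $1$. Its \emph{dual graph} $K^*$ has the triangles as vertices, two of them being adjacent if they share a side. For each $x\in X$ choose a triangle $\sigma_x$ containing $x$, and call the chosen triangles \emph{roots}.

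\subsection{Grouping the triangles into bounded trees}
We grow a forest outwards from the roots. To stop the trees from wandering far, we do so in boundedly many rounds.

\begin{lem}\label{lem:forest}
There are a constant $D$ and a spanning forest $F$ of $K^*$ such that each component of $F$ contains exactly one root, and the union of its triangles has diameter at most $D$ in $\Sigma$.
\end{lem}

\begin{proof}
For $x\in X$, let $U_x$ be the finite set of triangles meeting $B(x;\theta)$. These triangles lie in $B(x;r)$, where $r:=\theta+1$, and every triangle belongs to some $U_x$. Moreover, $U_x$ is connected in $K^*$: the ball is connected, and the triangles containing any one point of it form a path or a cycle in $K^*$.

If $U_x\cap U_y\neq\emptyset$ then $d(x,y)\leq2r$, so each $U_x$ intersects fewer than $N:=n_X(2r)$ of the other sets $U_y$. We can therefore colour $X$ greedily with colours $1,\dots,N$ so that points of the same colour have disjoint sets $U_x$.

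Start with the forest consisting of the roots and no edges. In round $i=1,\dots,N$, do the following for every $x$ of colour $i$. As long as some triangle of $U_x$ is not in the forest, choose such a triangle adjacent to a triangle of $U_x$ that is in the forest, and attach it to the latter as a leaf. This is possible because $U_x$ is connected and contains $\sigma_x$. After round $N$ we have a spanning forest $F$ with one root in each component.

Suppose that $\tau\in U_x$ is added in round $i$, where $x$ has colour $i$. The sets used in this round are disjoint, so the path from $\tau$ to its root stays in $U_x$ until it reaches a triangle $\tau'\in U_x$ that was present before the round. Both $\tau$ and $\tau'$ lie in $B(x;r)$. By induction on $i$, the triangle $\tau$ lies in the closed $2ri$-neighbourhood of its root. So we may take $D:=4rN+1$.
\end{proof}

\subsection{Coning off the trees}

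\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $T$ be a component of the forest $F$ of Lemma~\ref{lem:forest}. It is finite, as its triangles lie in a bounded set. Take disjoint copies of these triangles, and glue them along those sides only that correspond to edges of $T$. Attaching a triangle to a polygon along one side gives a polygon, so by induction we obtain a polygon $P_T$, that is, a closed disc with all the vertices on its boundary.

The natural map $P_T\to\Sigma$ may identify boundary points. However, it sends each side of $P_T$ homeomorphically onto an edge of $K$ not crossed by $F$, and it sends the interior homeomorphically onto the union of the open triangles of $T$ and the open edges crossed by $T$. Thus, erasing from $K$ the edges crossed by $F$ leaves a cell decomposition whose faces are the interiors of the polygons $P_T$.

Pick a point $y_T$ in the interior of the root of $T$. Regard $P_T$ as the cone over $\partial P_T$ with apex $y_T$, and add the edges from $y_T$ to all corners of $P_T$. The vertices of each new face are $y_T$ and the two ends of an edge of $K$, so we have obtained a triangulation of $\Sigma$. Let $G$ be its barycentric subdivision, which is simplicial.

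Let $Y$ be the set of the points $y_T$. The faces of $G$ have diameter at most $D$. Every vertex of $G$ is within two edges of $Y$, through the barycentre of a triangle containing it. Finally, distinct roots were chosen by distinct points of $X$, so $n_Y(R)\leq n_X(R+1)$. Lemma~\ref{lem:QI} completes the proof.
\end{proof}

\section{Prescribing the vertex set}\label{sec:net}

In this section $\Sigma$ is a complete Riemannian surface, possibly with boundary and corners, and $|\gamma|$ denotes the length of a curve $\gamma$.

Call a pair $(\Sigma,X)$ \emph{exceptional} if $\Sigma$ is a sphere and $|X|\leq2$, or a projective plane and $|X|=1$, or a disc with $X\subset\partial\Sigma$ and $|X|\leq2$. In these cases no $3$-gonal decomposition has vertex set $X$, since by Euler's formula it would have $2|X|-|X\cap\partial\Sigma|-2\chi(\Sigma)\leq0$ faces.

\begin{thm}\label{thm:net}
Let $X$ be a $\theta$-dense net in $\Sigma$ whose intersection with each component of $\partial\Sigma$ is $\theta$-dense in the intrinsic metric of that component. Unless $(\Sigma,X)$ is exceptional, there is a $3$-gonal decomposition $G$ with $V(G)=X$ whose edges have length at most $25\theta$.

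If moreover $X$ is uniform, then $G^{(1)}\hookrightarrow\Sigma$ is a quasi-isometry, and each vertex has at most $n_X(25\theta)$ neighbours.
\end{thm}

This is \cite[Theorem~4.1]{GV} without its assumption that the two metrics on $\partial\Sigma$ be locally comparable. (The exceptional pairs are excluded there through the hypothesis of \cite[Lemma~2.7]{GV}.)

\subsection{Drawing short paths into a triangulation}
We use Whitehead's theorem \cite{Whi}, \cite[Theorem~10.6]{MunDT}: every smooth manifold with boundary has a combinatorial triangulation whose closed simplices are smoothly embedded. To apply it to $\Sigma$, straighten each corner by doubling the angle in a polar chart. This change of coordinates is a diffeomorphism away from the corner, and its inverse has bounded derivative.

Let $K$ be the resulting triangulation, subdivided so that the corners are vertices. In the affine coordinates of each triangle, the metric tensor is bounded, and it is continuous away from the vertices. A \emph{segment} is a straight segment in one of the triangles, and a \emph{polygonal path} is a finite concatenation of segments. Within a triangle, the length of a segment depends continuously on its endpoints, by dominated convergence.

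Any two points $p,q$ are joined by polygonal paths of length arbitrarily close to $d(p,q)$. Indeed, step from $p$ and $q$ into open triangles along short segments. Join the new points by an almost shortest smooth curve in $\Sigma\smallsetminus\partial\Sigma$ that avoids the vertices and is transverse to the edges. The edges cut this curve into finitely many arcs, and we inscribe a fine polygonal path in each.

\begin{lem}\label{lem:paths}
For every $\theta$-dense net $X\subset\Sigma$ there is a linear subdivision $L$ of $K$ with $X\subseteq V(L)$ such that
\begin{enumerate}
\item\label{L1} every segment in a triangle of $L$ has length at most $\theta$;
\item\label{L2} every vertex of $L$ is joined to $X$ by an edge path of length at most $4\theta$;
\item\label{L3} any $x,y\in X$ with $d(x,y)\leq3\theta$ are joined by an edge path of length at most $4\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
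Every point has a neighbourhood in which all segments have length at most $\theta$. By Fact~\ref{fact}(ii) we may thus subdivide $K$ so that it satisfies \eqref{L1} and $X\subseteq V(K)$. Both properties persist under further subdivision.

For all $v\in V(K)$ and $x\in X$ with $d(v,x)\leq3\theta$, draw a polygonal $v$--$x$ path of length at most $4\theta$. These paths may cross and overlap. Each triangle of $K$ meets finitely many of them, and together with its sides they trace a finite straight-line graph in it. Every vertex of this graph lies on one of the paths.

Now add non-crossing segments between existing vertices in each triangle for as long as possible. A maximal plane straight-line graph on a finite point set triangulates its convex hull, so we obtain a subdivision $L$ of $K$. Its $1$-skeleton contains all our paths, and all its vertices lie on them. This gives \eqref{L2} and \eqref{L3}.
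\end{proof}

\subsection{Contracting onto the net}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Let $L$ be given by Lemma~\ref{lem:paths}.

\smallskip
\emph{Choosing a forest.}
The points of $X$ cut $\partial\Sigma$ into arcs of length at most $2\theta$. Select all edges but one from each arc. For every vertex outside $X\cup\partial\Sigma$, select also the first edge of an edge path of least length from it to $X\cup\partial\Sigma$. The selected edges form a spanning forest $F$ of the graph $L$. Each component $T_x$ contains exactly one point $x\in X$, and its vertices are joined to $x$ in $T_x$ by paths of length at most $4\theta+2\theta=6\theta$. In particular $T_x$ is finite. For a vertex on $\partial\Sigma$, this path runs in $\partial\Sigma$.

\smallskip
\emph{Contracting it.}
We contract each $T_x$ onto $x$, one leaf at a time. Let $v\neq x$ be a leaf of what remains of $T_x$, and let $e=vu$ be its edge in $T_x$. List the other edge-ends at $v$ as $h_1,\dots,h_j$ in their order around $v$, starting next to $e$. If $v\in\partial\Sigma$, then $e$ and $h_j$ are the two that lie in $\partial\Sigma$. Divert $h_1,\dots,h_{j-1}$ in turn just before they reach $v$, and lead them to $u$ along polygonal arcs that run alongside $e$ and create no crossings. Then prolong $h_j$ by $e$ itself, and forget the vertex $v$.

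This is the usual contraction of an edge in an embedded graph: the faces remain discs, and $e$ disappears from their boundary walks. Each new arc can be made of tiny segments near $v$ followed by one segment close to $e$. So we may assume that it has length at most $2|e|$, and that all changes for $T_x$ take place in $B(x;7\theta)$. In particular, each bounded set is affected finitely often.

We obtain a cell decomposition $G_0$ with vertex set $X$ and edges of length at most $\theta+2\cdot12\theta=25\theta$. Each face comes from a triangle $\sigma$ of $L$ and has at most three sides. It was altered only by the trees meeting $\sigma$, so it lies within distance $13\theta$ of $\sigma$ and has diameter at most $27\theta$.

\smallskip
\emph{Deleting small faces.}
Call a face \emph{small} if it has at most two sides, and call an edge \emph{removable} if it separates a small face from a different face. Deleting a removable edge merges two discs into one with at most $2+3-2=3$ sides. Enumerate the edges, and keep deleting the first one that is currently removable.

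At every stage, a closed face is a union of closed faces of $G_0$. Each of these contains one of its at most three vertices, and those vertices are pairwise adjacent. Hence its diameter is at most $27\theta+25\theta+27\theta=79\theta$. It follows that the faces meeting any bounded set change only finitely often. In the limit we get a cell decomposition $G$ with vertex set $X$ and no removable edge, whose faces have at most three sides and diameter at most $79\theta$.

A small face of $G$ would share no edge with another face, so it would be the only face, as $\Sigma$ is connected. Then $\Sigma$ would be obtained from a single disc with at most two sides, which are either left free or glued to each other, and $(\Sigma,X)$ would be exceptional. Thus $G$ is $3$-gonal.

If $X$ is uniform, Lemma~\ref{lem:QI} applies with $Y=X$ and $k=0$, and the neighbours of $x$ lie in $X\cap B(x;25\theta)$.
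\end{proof}

The characterisation in \cite[Corollary~4.2]{GV} follows as it does there.

\begin{cor}
For a complete Riemannian surface $\Sigma$ without boundary, the following are equivalent:
\begin{enumerate}
\item\label{c1} some graph of bounded degree is quasi-isometric to $\Sigma$;
\item\label{c2} there is a uniform net in $\Sigma$;
\item\label{c3} there is a $3$-gonal decomposition $G$, with boundedly many neighbours at each vertex, such that $G^{(1)}$ is quasi-isometric to $\Sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
A quasi-isometry from $\Sigma$ to the vertex set of a graph is injective on any sufficiently separated net. If the degrees are bounded, such a net is therefore uniform, so \eqref{c1} implies \eqref{c2}. Theorem~\ref{thm:net} gives \eqref{c3} from \eqref{c2}, after adding two points to the net if necessary. Discarding loops and repeated edges gives \eqref{c1} from \eqref{c3}.
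\end{proof}

\section{Concluding remarks}

\subsection{Triangulations with the length metric}
Although we did not need it, the intermediate result \cite[Theorem~B]{GV} mentioned in the introduction is a quick consequence of Lemma~\ref{lem:paths}, with no condition on the boundary.

\begin{prop}
Let $\Sigma$ be a complete Riemannian surface, possibly with boundary and corners, and let $\theta>0$. There is a simplicial triangulation $L$ whose edge lengths and intrinsic face diameters are at most $\theta$, and whose $1$-skeleton, with its length metric $d_\ell$, includes into $\Sigma$ as a quasi-isometry.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:paths} to a $\theta$-dense net $X$. The bounds on edges and faces follow from \eqref{L1}. By \eqref{L2}, $X$ is $5\theta$-dense for $d_\ell$. Given $x,y\in X$, divide an $x$--$y$ geodesic into $\lceil d(x,y)/\theta\rceil$ pieces of length at most $\theta$, and move each division point to a nearest point of $X$. Then \eqref{L3} yields $d(x,y)\leq d_\ell(x,y)\leq4d(x,y)+4\theta$.
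\end{proof}

\begin{remark}
We have not reproved \cite[Theorem~3.3]{GV}, which completes a \emph{given} graph to a $3$-gonal decomposition without new vertices. Our arguments bypass that statement.
\end{remark}

\subsection{Higher dimensions}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $M$ be the manifold and $m$ its dimension. Follow Section~\ref{sec:main}, using Whitehead's theorem instead of Rad\'o's, and $m$-simplices and their facets instead of triangles and their sides. Links are PL spheres or balls, so the $m$-simplices containing a given point are connected in the dual graph. Thus the proof of Lemma~\ref{lem:forest} goes through.

Attaching a simplex to a PL ball along one boundary facet gives a PL ball. Every proper face of that facet stays on the boundary, since it lies in another facet of the new simplex. By induction, $P_T$ is a ball whose interior consists of its open $m$-simplices and its open glued facets. Hence $P_T\to M$ is injective on the interior and on each boundary simplex, and the images of the interior and the boundary are disjoint. The cone from $y_T$ over any simplex of $\partial P_T$ therefore embeds in $M$. These cones and their faces form a regular cell complex, so its barycentric subdivision is a simplicial triangulation of $M$.

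As before, the simplices have diameter at most $D$, and every vertex is within two edges of the uniform set $Y$. The proof of Lemma~\ref{lem:QI} applies with closed $m$-simplices in place of closed faces.
\end{proof}

Question~5.4 of \cite{GV} also asks for control of the length metric on the $1$-skeleton and of the intrinsic diameters of the simplices. Corollary~\ref{cor:C} makes no claim about these.

\end{document}
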